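\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GD}{G\mathcal{D}_V}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Rex}{\mathbf{Rex}}
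\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator*{\colim}{colim}

\title{Categorical algebras over equivariant little disks operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weelinck described the categorical algebras over the little disks operad of a multiple of the sign representation of $\Z_2$ by finitely many functors, natural isomorphisms and equations. We give such a description for every real representation of every finite group. There is one category for each orbit type. It is pointed, monoidal, braided or symmetric according to the dimension of the fixed space, and these categories act on one another along the faces of a hyperplane arrangement. We also describe the algebras in $(m,1)$-categories, for every $m$, by finite diagrams, and find the optimal bound on the number of points that must be considered at once.
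\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the categorical algebras over the little disks operad $\GD$ of an arbitrary real representation $V$ of a finite group $G$.

For the trivial group the answer is classical: one finds pointed, monoidal, braided or symmetric monoidal categories as $\dim V$ is $0$, $1$, $2$ or larger. Weelinck treated $\Z_2$ acting on $\R^n$ by $-1$. This operad has one colour for the generic points and one for the origin. Its categorical algebras are the $\Z_2$-monoidal, $\Z_2$-braided and $\Z_2$-symmetric pairs, for $n=1$, $n=2$ and $n\geq3$ \cite[Theorem 1.3]{Wee18}. For $n=2$ the axioms are those of the universal $K$-matrix of a quantum symmetric pair. Algebras of this kind are the coefficients for factorization homology of orbifolds \cite{Wee20}, and the $\Z_2$-theory has recently been applied in skein theory \cite{CJR26}.

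In these examples $V/G$ has a single singular point. In general there are singular strata of many dimensions. They meet one another, each carries its own category, and the normalisers of the isotropy groups act on the whole structure. We show that one finite list of axioms covers all cases.

\subsection{Summary of results}
The colours of $\GD$ are the disks $T\times D(V)$, where $T=G/K$ is a transitive $G$-set, or \emph{orbit}. Write $d_T=\dim V^K$. A suitable invariant hyperplane arrangement cuts the complement of the smallest stratum of $(T\times V)/G$ into finitely many \emph{faces}. Each face has an orbit type, larger than $T$.

\begin{defn}(Definition \ref{def:system})
A \emph{$V$-braided system} consists of the following, equivariantly for isomorphisms of orbits.
\begin{enumerate}
\item For each orbit $T$, a category $A_T$ which is pointed, monoidal, braided or symmetric as $d_T$ is $0$, $1$, $2$ or larger.
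\item For each face $\tau$ of $T$, a functor from $A_\tau$ to the centre of $A_T$, compatibly with incidence of faces. The centre is, respectively, the category of endofunctors, the Drinfeld centre, the M\"uger centre, or $A_T$ itself.
\item If $d_T=1$, the condition that distinct faces centralise each other. If $d_T=0$, isomorphisms commuting the actions of distinct faces, which are prescribed for incident faces and satisfy a restriction rule and the Yang--Baxter equation.
\end{enumerate}
\end{defn}

\begin{thm}[Theorems \ref{thm:cat} and \ref{thm:presentation}]\label{intro:main}
For every finite group $G$ and every real representation $V$, the $(2,1)$-category of $\GD$-algebras in $\Cat$ is equivalent to that of $V$-braided systems. The same holds in every symmetric monoidal $(2,1)$-category, in particular in the category $\Rex$ of finitely cocomplete linear categories.
\end{thm}

Weelinck's theorem is the case $G=\Z_2$, $V=\mathrm{sign}^n$. In \S\ref{sec:examples} we recover it, and spell out the answer for all actions that are free on the unit sphere, for the remaining representations of $\Z_2$, and for dihedral groups. We also obtain a coherence theorem (Corollary \ref{cor:coherence}).

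Our second result concerns all categorical levels. The \emph{link} $X_T$ of $T=G/K$ is the quotient by $K$ of the unit sphere in $(V^K)^\perp$. For an open set $O\subset X_T$, factorization homology gives an $E_{d_T+1}$-algebra $L_T(O)$, which depends only on the colours larger than $T$.

\begin{thm}[Theorems \ref{thm:pullback} and \ref{thm:finite}, Proposition \ref{prop:sharp}]\label{intro:higher}
Let $\cC$ be a presentably symmetric monoidal $\infty$-category, and let $T$ be a colour of least cardinality.
\begin{enumerate}
\item A $\GD$-algebra in $\cC$ is an algebra on the other colours, together with an $\Aut(T)$-equivariant module over $L_T(X_T)$ in $E_{d_T}$-algebras.
\item Suppose that $\cC$ is an $(m,1)$-category and that $k(d_T+1)>m$. Then $L_T(X_T)$ is the colimit of the algebras $L_T(O)$ over any family of open sets which is closed under intersection and in which any $k$ points lie in a common member. In particular it is a finite colimit of finite tensor products of the values on the other colours.
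\item The inequality $k(d_T+1)>m$ cannot be weakened, for any values of $k$, $d_T$ and $m$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $m=2$ one needs three points if $d_T=0$, two if $d_T=1$, and one otherwise. This explains the form of the axioms above. For $m\geq3$ we obtain finite diagrams of little disks algebras and modules, which we do not expand into lists of axioms.
\end{rmk}

\subsection{Earlier work}
The closest result is \cite{Wee18}. Braided module categories \cite{Bro13} describe a point defect in a surface \cite{BBJ18}, and Calaque and Gonzalez present a related moperad of cyclotomic braids for cyclic groups \cite{CG20}. Central functors along a wall, and their bimodules, appear in \cite{BJS21}. We know of no earlier classification for general $(G,V)$.

Part (1) of Theorem \ref{intro:higher} is an equivariant form of a known principle. Ayala, Francis and Tanaka describe a defect along a submanifold through its link \cite{AFT17}. Brav and Rozenblyum \cite{BR23}, and Karlsson, Scheimbauer and Walde \cite{KSW24}, describe constructible factorization algebras on a cone in this way. Module structures on algebras over equivariant little disks were found by Hill \cite{Hil17} and Levy \cite{Lev21}, and were used by Juran \cite{Jur25}. The covers in part (2) come from Weiss's calculus \cite{Wei99}. The truncation argument is modelled on the Eckmann--Hilton argument of Schlank and Yanovski \cite{SY19}; related bounds on arities are due to Barkan \cite{Bar22} and Liu \cite{Liu24}.

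\subsection{Organisation}
Section \ref{sec:operad} defines the operad and collects what we need about factorization homology. Section \ref{sec:systems} defines $V$-braided systems. Section \ref{sec:general} proves Theorem \ref{intro:higher}. Section \ref{sec:classification} proves Theorem \ref{intro:main} for $\Cat$. Section \ref{sec:coherence} treats other targets, coherence and examples.

\section{The equivariant little disks operad}\label{sec:operad}

\subsection{Defining the operad}
Let $G$ be a finite group and $V$ a finite-dimensional orthogonal representation, not necessarily faithful, with open unit disk $D$.

\begin{nota}
For an orbit $T$, put $V^T=\Map_G(T,V)$ and $d_T=\dim V^T$. Evaluation at $t\in T$ identifies $V^T$ with $V^{G_t}$. A $G$-map $T'\to T$ gives an inclusion $V^T\subset V^{T'}$.
\end{nota}

Call a class $\cF$ of orbits \emph{admissible} if it is closed under isomorphism and, with each $T$, contains all orbits of $T\times V$. The class of all orbits and the class of orbits occurring in $V$ are admissible. We fix an admissible $\cF$ and regard it as a groupoid.

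\begin{defn}
An equivariant embedding is \emph{rectilinear} if on each disk it has the form $x\mapsto\lambda x+v$ with $\lambda>0$. The topological operad $\GD$ has a colour $T\times D$ for each $T\in\cF$. Its operations are the rectilinear embeddings $\coprod_i T_i\times D\to T\times D$.
\end{defn}

For $G=\Z_2$ and $V=\mathrm{sign}^n$ this is the operad $\Z_2\mathcal{D}_n$ of \cite{Wee18}.

\begin{conv}
$\cC$ denotes a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. An example is the $(2,1)$-category $\Cat$ of small categories. We write $\Alg_\cF(\cC)$ for the $\infty$-category of $\GD$-algebras, and $A_T$ for the value of an algebra $A$ on $T\times D$.
\end{conv}

\subsection{Configuration spaces and factorization homology}
We need only the formal part of equivariant factorization homology \cite{Wee20,Hor19}. Let $S$ range over finite $G$-sets with orbits in $\cF$. An algebra $A$ is a symmetric monoidal functor on the $\infty$-category of the manifolds $S\times D$ and rectilinear embeddings. It extends to a colimit-preserving symmetric monoidal functor on presheaves.

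A \emph{region} is an invariant open subset $Y$ of some $S\times V$. Maps of regions are equivariant embeddings over $V$. Let $h_Y$ be the presheaf of rectilinear embeddings into $Y$, and put $\int_YA=A(h_Y)$. Shrinking disks to their centres gives a weak equivalence $h_Y(S\times D)\simeq F_S(Y)$, where $F_S(Y)$ is the space of equivariant injections $S\to Y$.

\begin{lem}\label{lem:fh}
\begin{enumerate}
\item The functor $Y\mapsto\int_YA$ takes disjoint unions to tensor products. It preserves sifted colimits in $A$, and $\int_YA$ depends only on the restriction of $A$ to any admissible class containing the orbits of $Y$.
\item A map of regions that induces equivalences on all $F_S$ induces an equivalence on $\int A$. In particular, if $G/H\in\cF$ and $C\subset V$ is nonempty, open, convex and $H$-invariant, then $\int_{G\times_HC}A\simeq\int_{G\times_HV}A\simeq A_{G/H}$.
\item Let $i\mapsto Y_i$ be a poset-indexed diagram of subregions of $Y$. Suppose that for each finite subset of $Y$, the $i$ for which $Y_i$ contains it form a weakly contractible poset. Then $\int_YA\simeq\colim_i\int_{Y_i}A$.
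\item If $A$ is the free algebra on $P\colon\cF\to\cC$, then $\int_YA\simeq\colim_S F_S(Y)\otimes P^{\otimes S}$. Here $S$ ranges over the groupoid of finite $G$-sets with orbits in $\cF$, and $P^{\otimes S}$ is the tensor product of the values of $P$ on the orbits of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The Day convolution of $h$ and $h'$ has value $\coprod_{S=S_1\sqcup S_2}h(S_1\times D)\times h'(S_2\times D)$, so $h_Y\otimes h_{Y'}\simeq h_{Y\sqcup Y'}$. Sifted colimits of algebras are computed objectwise, and $h_Y$ is supported on the orbits of $Y$. This proves (1). The first part of (2) is clear. For the second, contraction towards an $H$-fixed point of $C$ preserves $C$ and moves any compact family of configurations into it.

The Seifert--van Kampen theorem \cite[A.3.1]{HA} says that a space is the homotopy colimit of a diagram of open subsets, provided that for each point the members containing it are indexed by a weakly contractible category. Applying it to $F_S(Y)$ proves (3). The free algebra is the left Kan extension of $S\mapsto P^{\otimes S}$, which gives (4).
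\end{proof}

\subsection{Recollections on little disks algebras}
Let $W$ be a Euclidean space. A \emph{$W$-algebra} is an algebra over the discrete operad of open disks in $W$ and disjoint inclusions, which inverts the inclusion of one disk in another. These form a symmetric monoidal $\infty$-category $\Alg_W(\cC)$, functorial for isomorphisms of $W$. We use the following known facts.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $W$-algebras are the same as $E_{\dim W}$-algebras, and associative algebras in $\Alg_W(\cC)$ are $(W\oplus\R)$-algebras \cite[5.4.5.9, 5.1.2.2]{HA}.
\item\label{A2} Consider algebras over the operad of relatively open intervals in $[0,\infty)$ which invert $I\subset I'$ whenever both or neither contain $0$. These are the same as associative algebras with a pointed right module \cite[\S6]{Gin15}, \cite{KSW24}. In $\Alg_W(\cC)$ the unit is initial, so there the pointing is no extra structure.
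\item\label{A3} A map $f\colon B\to Q$ of $W$-algebras has a \emph{centraliser} $Z(f)$: maps $B'\to Z(f)$ are extensions of $f$ to $B\otimes B'$. A $W$-algebra $M$ has a \emph{centre} $Z(M)$: right $L$-module structures on $M$ in $\Alg_W(\cC)$ are maps of $(W\oplus\R)$-algebras $L\to Z(M)$ \cite[5.3.1.15]{HA}.
\item\label{A4} Let $\Fr$ be the free $E_j$-algebra functor, $j\geq1$. The map $\Fr(P)\amalg\Fr(P')\to\Fr(P)\otimes\Fr(P')$ is a cobase change of $\Fr(S^{j-1}\otimes P\otimes P')\to\Fr(P\otimes P')$ \cite[5.3.3.3]{HA}.
\end{enumerate}

\section{$V$-braided systems}\label{sec:systems}

\subsection{Faces}
Fix a finite $G$-invariant set $\cH$ of linear hyperplanes in $V$ with the following property.
\begin{quote}
$(*)$ If $gv\neq v$, some hyperplane of $\cH$ containing $V^g$ strictly separates $v$ and $gv$.
\end{quote}
Such a set exists. The hyperplane $(v-gv)^\perp$ works for $v$ and for all nearby vectors, and the unit sphere of $(V^g)^\perp$ is compact. For a finite reflection group the mirrors satisfy $(*)$: the pointwise stabiliser of $V^g$ is generated by reflections, and each of its closed chambers meets each of its orbits once.

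For a subgroup $K$, let $\cH_K$ consist of the hyperplanes containing $V^K$. By $(*)$ their intersection is $V^K$. They cut $V$ into relatively open convex cones $s$, ordered by $s\leq s'$ if $s\subset\overline{s'}$. The \emph{star} $\St(s)=\bigcup_{s'\geq s}s'$ is an open convex cone. A hyperplane that strictly separates two cones also separates their stars. Thus $(*)$ gives:
\begin{equation}\label{eq:star}
\text{if $g\in K$ and $g\St(s)$ meets $\St(s)$, then $g$ fixes $s$ pointwise.}
\end{equation}

\begin{defn}
A \emph{face} of an orbit $T$ is a $G$-orbit $\tau$ of pairs $(t,s)$, where $t\in T$ and $s\neq V^{G_t}$ is a cone of $\cH_{G_t}$. The faces of $T$ form a finite poset.
\end{defn}

By \eqref{eq:star}, a face $\tau$ is isomorphic as a $G$-set to the orbit of $(t,v)$ for any $v\in s$. So $\tau$ is itself an orbit in $\cF$, strictly larger than $T$. The points of $s$ give a convex set of vectors in $V^\tau\setminus V^T$, and $v_\tau$ denotes any one of them.

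If $\tau<\sigma$, there is by \eqref{eq:star} a unique $G$-map $\sigma\to\tau$ of the form $(t,s')\mapsto(t,s)$ with $s<s'$. Let $H$ be the stabiliser of $(t,s)$. Since $\cH_H\subset\cH_{G_t}$, the cone $s'$ lies in a unique cone $\tilde s'$ of $\cH_H$. Either $\tilde s'=V^H$ and $\sigma\to\tau$ is bijective, or $\tilde s'$ defines a face $\sigma/\tau$ of the orbit $\tau$. In the second case $\sigma/\tau\cong\sigma$ canonically as $G$-sets over $\tau$.

\subsection{Monoidal structures and actions}
Let $\dim W=d$. A \emph{$W$-monoidal category} is a $W$-algebra in $\Cat$. After a choice of basis it is a pointed, monoidal, braided or symmetric monoidal category, as $d$ is $0$, $1$, $2$ or larger \cite[5.1.1.7, 5.1.2.4]{HA}. Without a basis, there is a tensor product $x\otimes_uy$ for each nonzero $u\in W$, with $y$ placed in the direction $u$ from $x$. A path of nonzero vectors gives an isomorphism of tensor products, and a half-turn gives the braiding.

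One can restrict the structure along an injection $W'\to W$, and a path of injections gives an equivalence between the restrictions. In terms of bases, restriction forgets structure and possibly reverses the tensor product or inverts the braiding. A path gives the identity functor, with a power of the braiding as its tensor constraint.

The centre $Z(M)$ of a $W$-monoidal category is also classical; see \cite{KYZZ21} and \cite[\S3]{BJS21}.
\begin{itemize}
\item For $d=0$ it is the category of endofunctors, acting on the right.
\item For $d=1$ it is the Drinfeld centre. The half-braiding of an object lets it pass other objects on the positive side of $\R$ in $W\oplus\R$.
\item For $d=2$ it consists of the objects whose double braiding with every object is trivial.
\item For $d\geq3$ it is $M$.
\end{itemize}
An \emph{action} of a $(W\oplus\R)$-monoidal category $B$ on $M$ is a $(W\oplus\R)$-monoidal functor $B\to Z(M)$. A \emph{morphism of actions} is a pointed module functor if $d=0$. If $d\geq1$ it is a $W$-monoidal functor with a monoidal isomorphism that intertwines the functors from $B$ and respects the half-braidings. Actions and their morphisms form the $(2,1)$-category of right $B$-modules in $W$-monoidal categories.

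\begin{defn}
A \emph{commutation} between monoidal functors $N_1\colon B_1\to Z$ and $N_2\colon B_2\to Z$ is a natural isomorphism $\chi_{x,y}\colon N_1(x)\otimes N_2(y)\to N_2(y)\otimes N_1(x)$ such that, suppressing constraints,
\[
\chi_{x\otimes x',y}=(\chi_{x,y}\otimes1)(1\otimes\chi_{x',y}),\qquad
\chi_{x,y\otimes y'}=(1\otimes\chi_{x,y'})(\chi_{x,y}\otimes1).
\]
Pairwise commutations between three functors satisfy the \emph{Yang--Baxter equation} if the two ways of reversing $N_1(x)\otimes N_2(y)\otimes N_3(z)$ agree. If $Z$ is braided, $N_1$ and $N_2$ \emph{centralise each other} if all double braidings between their values are trivial.
\end{defn}

\subsection{The definition}\label{sec:definition}
The definition is recursive, starting from the largest orbits. For a face $\tau$ of $T$, we regard $A_\tau$ as $(V^T\oplus\R)$-monoidal by restricting to $V^T\oplus\R v_\tau\subset V^\tau$. For faces $\tau<\sigma$ of $T$, the data attached to larger orbits provide the following.
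\begin{itemize}
\item A $V^\tau$-monoidal functor $R_{\tau\sigma}\colon A_\sigma\to A_\tau$. If $\sigma\to\tau$ is bijective, it is the equivalence in \ref{S6} below. Otherwise it is $N_{\sigma/\tau}$ followed by the forgetful functor $Z(A_\tau)\to A_\tau$. The segment from $v_\sigma$ to $v_\tau$ makes it $(V^T\oplus\R)$-monoidal.
\item For $\tau<\sigma<\rho$, a \emph{compositor} $R_{\tau\sigma}R_{\sigma\rho}\cong R_{\tau\rho}$. It is given by \ref{S3} for the orbit $\tau$ if $\sigma/\tau$ and $\rho/\tau$ are distinct faces of $\tau$, and by \ref{S6} otherwise.
\item If $d_T=0$, a commutation $e_{\tau\sigma}$ between the identity of $A_\tau$ and $R_{\tau\sigma}$, for the tensor product $\otimes_{v_\tau}$. If $\sigma\to\tau$ is bijective, it is the half-turn from $v_\tau$ to $-v_\tau$ through $v_\sigma$. Otherwise it is the half-braiding of $N_{\sigma/\tau}$, which for $d_\tau\geq2$ means the braiding with these transparent objects.
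\end{itemize}

\begin{defn}\label{def:system}
A \emph{$V$-braided system} assigns the following to each $T\in\cF$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A $V^T$-monoidal category $A_T$.
\item\label{S2} For each face $\tau$ of $T$, an action $N_\tau\colon A_\tau\to Z(A_T)$.
\item\label{S3} For faces $\tau<\sigma$, a monoidal isomorphism $\nu_{\tau\sigma}\colon N_\tau R_{\tau\sigma}\cong N_\sigma$. For $\tau<\sigma<\rho$, the compositor identifies $\nu_{\sigma\rho}\circ(\nu_{\tau\sigma}R_{\sigma\rho})$ with $\nu_{\tau\rho}$.
\item\label{S4} If $d_T=1$, the condition that $N_\tau$ and $N_\sigma$ centralise each other whenever $\tau\neq\sigma$.
\item\label{S5} If $d_T=0$, commutations $\chi_{\tau\sigma}=\chi_{\sigma\tau}^{-1}$ between $N_\tau$ and $N_\sigma$ for $\tau\neq\sigma$. Using the isomorphisms $\nu$ as identifications, we require:
\begin{enumerate}[label=(\alph*)]
\item if $\tau<\tau'$ and $\sigma\notin\{\tau,\tau'\}$, then $\chi_{\tau'\sigma}$ is the restriction of $\chi_{\tau\sigma}$ along $R_{\tau\tau'}$;
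\item if $\tau<\sigma$, then $\chi_{\tau\sigma}=N_\tau(e_{\tau\sigma})$;
\item the Yang--Baxter equation holds for any three distinct faces.
\end{enumerate}
\item\label{S6} For each isomorphism $a\colon T\to T'$, an equivalence $a_*\colon A_T\to A_{T'}$ which is monoidal over $V^T\cong V^{T'}$. For each face $\tau$ it is given the structure of a morphism of actions along $A_\tau\to A_{a\tau}$, compatibly with $\nu$ and $\chi$. There are isomorphisms $a_*b_*\cong(ab)_*$ which respect all this structure and are associative.
\end{enumerate}
A morphism of systems is a family of functors $A_T\to A'_T$ which commute with each structure functor up to a given isomorphism, compatibly with each structure isomorphism. A $2$-morphism is a family of natural isomorphisms compatible with these.
\end{defn}

\begin{rmk}\label{rmk:finite}
It suffices to keep one orbit $G/K$ of each type, and then \ref{S6} is an action of $N_G(K)/K$. Choose bases of the spaces $V^K$ and expand the definitions of the centres. A system then becomes a finite list of categories, functors of several variables, natural isomorphisms and equations. In each expression, every variable occurs exactly once.
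\end{rmk}

\section{General algebras}\label{sec:general}

\subsection{Adding one orbit type}
Let $T\in\cF$, $t\in T$ and $K=G_t$. Write $x=x^K+x^\perp$ for the decomposition $V=V^K\oplus(V^K)^\perp$. There are $G$-invariant maps
\[
p\colon T\times V\to V^T\times[0,\infty),\qquad q\colon (T\times V)\setminus p^{-1}(V^T\times\{0\})\to X_T,
\]
given on $\{t\}\times V$ by $p(x)=(x^K,|x^\perp|)$ and $q(x)=[x^\perp/|x^\perp|]$. Put $\cE_T=\Alg_{V^T}(\cC)$.

Let $A$ be an algebra. For disks $\Omega\subset V^T$ and intervals $I\subset[0,\infty)$, consider
\[
(\Omega,I)\longmapsto\int_{p^{-1}(\Omega\times I)}A .
\]
This is an algebra in each variable. An inclusion of disks, or of intervals of the same kind, is isotopic through embeddings to a homeomorphism. So Lemma \ref{lem:fh}(2) and \ref{A2} give an algebra $L_T$ in $\cE_T$ and a right $L_T$-module, whose underlying object is $A_T$.

For $O\subset X_T$ open and $0\notin I$, we can intersect the regions with $q^{-1}(O)$. This gives algebras $L_T(O)$ in $\cE_T$ with
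\[
L_T(X_T)=L_T,\qquad L_T(O\sqcup O')\simeq L_T(O)\otimes L_T(O').
\]
They depend only on the colours larger than $T$. All these constructions are natural in $T$.

\begin{thm}\label{thm:pullback}
Let $\cT\subset\cF$ be an isomorphism class of orbits of least cardinality, and let $\cF^-$ be its complement. The following square is a pullback, where $\RMod(\cE_T)$ consists of pairs of an algebra and a right module:
\[
\begin{tikzcd}
\Alg_\cF(\cC)\ar[r]\ar[d] & \lim_{T\in\cT}\RMod(\cE_T)\ar[d]\\
\Alg_{\cF^-}(\cC)\ar[r,"L"] & \lim_{T\in\cT}\Alg(\cE_T).
\end{tikzcd}
\]
\end{thm}

\begin{proof}
The class $\cF^-$ is admissible by minimality. Let $\mathcal{Q}$ be the pullback. The comparison functor $\Alg_\cF(\cC)\to\mathcal{Q}$ commutes with the forgetful functors to $\Fun(\cF,\cC)$. Both forgetful functors are conservative, and they preserve sifted colimits by Lemma \ref{lem:fh}(1). By the monadicity criterion \cite[4.7.3.16]{HA}, it suffices to show that $\mathcal{Q}$ has free objects and that the comparison functor preserves them.

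Let $P\colon\cF\to\cC$. Let $B$ be the free algebra on $P|_{\cF^-}$, and form $L_T$ from $B$. Let $\Fr(P_T)$ be the free $V^T$-algebra,
\[
\Omega\longmapsto\coprod_nF_n(\Omega)\otimes_{\Sigma_n}P_T^{\otimes n},
\]
where $F_n$ is the ordinary configuration space. A map from $(L_T,\Fr(P_T)\otimes L_T)$ to a pair $(L',M')$ is a map $L_T\to L'$ together with a map $P_T\to M'$ in $\cC$, naturally in $T$. Hence $B$, with the modules $\Fr(P_T)\otimes L_T$, is the free object of $\mathcal{Q}$ on $P$.

Now let $A$ be the free algebra on $P$. By Lemma \ref{lem:fh}(4) it restricts to $B$. Split a finite $G$-set as $S=S'\sqcup S^-$, where $S'$ is the union of the orbits in $\cT$. An injection into $T\times V$ sends $S'$ into $p^{-1}(V^T\times\{0\})$ and $S^-$ into the complement. Thus, if $0\in I$,
\[
F_S\big(p^{-1}(\Omega\times I)\big)=F_{S'}\big(p^{-1}(\Omega\times I)\big)\times F_{S^-}\big(p^{-1}(\Omega\times(I\setminus0))\big).
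\]
For $S'=T^{\sqcup n}$ the first factor is $F_n(\Omega)\times\Aut(T)^n$, and $\Aut(S')=\Aut(T)\wr\Sigma_n$. So Lemma \ref{lem:fh}(4) gives
\[
\int_{p^{-1}(\Omega\times I)}A\simeq\Fr(P_T)(\Omega)\otimes L_T(\Omega,I\setminus0),
\]
compatibly with disjoint unions in both variables. The summand with $S^-=\emptyset$ is the canonical map from $\Fr(P_T)$, and acting on it by $L_T$ gives the displayed equivalence. Hence the module $A_T$ is $\Fr(P_T)\otimes L_T$, as required.
\end{proof}

\subsection{Descent along the link}
Fix $T$, and abbreviate $L_T(O)$ to $L(O)$. Let $\cB$ be a basis of $X_T$ consisting of connected open sets. Let $\cU(O)$ be the poset of finite, possibly empty, disjoint unions of members of $\cB$ contained in $O$.

\begin{prop}\label{prop:descent}
For every open $O\subset X_T$, we have $L(O)\simeq\colim_{U\in\cU(O)}L(U)$ in $\Alg(\cE_T)$.
\end{prop}

\begin{proof}
The members of $\cU(O)$ that contain a given finite set form a cofiltered poset. Apply Lemma \ref{lem:fh}(3) to $n$ disjoint copies of $q^{-1}(O)$. It gives $\colim_UL(U)^{\otimes n}\simeq L(O)^{\otimes n}$ in $\cC$ for all $n\geq0$.

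Let $\mathbb{T}$ be the free $E_{d_T+1}$-algebra monad. Each iterate $\mathbb{T}^r$ is a colimit of tensor powers, so $\colim_U\mathbb{T}^rL(U)\simeq\mathbb{T}^rL(O)$ in $\cC$. The space of algebra maps $B\to Q$ is the totalisation of $\Map_\cC(\mathbb{T}^\bullet B,Q)$. Therefore $\Map(L(O),Q)\simeq\lim_U\Map(L(U),Q)$ for every algebra $Q$.
\end{proof}

\begin{lem}\label{lem:modules}
The functor $L\mapsto\RMod_L(\cE_T)$ takes colimits in $\Alg(\cE_T)$ to limits of $\infty$-categories over $\cE_T$.
\end{lem}

\begin{proof}
It suffices to check this on spaces of functors from $[n]$. A functor $M\colon[n]\to\cE_T$ is a $V^T$-algebra in $\Fun([n],\cC)$. By \ref{A3}, its space of lifts to $\RMod_L(\cE_T)$ is the space of maps from the constant diagram $L$ to $Z(M)$. This takes colimits in $L$ to limits.
\end{proof}

A \emph{cell} of $X_T$ is the image of a nonempty open convex cone $C\subset V\setminus V^K$, invariant under translation by $V^K$, such that each $g\in K$ either preserves $C$ or moves it off itself. Small round cones show that the cells form a basis. If $H\subset K$ is the stabiliser of $C$, the value of $L$ on the cell is $A_{G/H}$, by Lemma \ref{lem:fh}(2). The intersection of the images of $C$ and $C'$ is the union of the images of the cones $C\cap gC'$, so it is a finite disjoint union of cells.

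\subsection{Algebras in $(m,1)$-categories}
A map $f$ in $\cC$ is \emph{$r$-truncated} if each $\Map_\cC(P,f)$ has $r$-truncated fibres; for $r\leq-2$ this means that $f$ is an equivalence. The \emph{total fibres} of a cube of spaces are the fibres of the map from its initial vertex to the limit of the other vertices.

\begin{lem}\label{lem:cubes}
Let $j,n\geq1$. Let $f\colon Q\to Q'$ be an $r$-truncated map of $E_j$-algebras, and let $B_1,\dots,B_n$ be $E_j$-algebras. For $I\subset\{1,\dots,n\}$ put $B_I=\bigotimes_{i\in I}B_i$. The $(n+1)$-cube $\Map(B_I,Q)\to\Map(B_I,Q')$ has $(r-j(n-1))$-truncated total fibres.
\end{lem}

\begin{proof}
Every algebra is a sifted colimit of free algebras, tensor products preserve sifted colimits, and truncated maps are closed under limits. So for $n\leq2$ we may assume $B_i=\Fr(P_i)$. The case $n=1$ is then the hypothesis. For $n=2$, \ref{A4} shows that the map to the limit is a base change of the $j$-fold diagonal of
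\[
\Map_\cC(P_1\otimes P_2,Q)\to\Map_\cC(P_1\otimes P_2,Q').
\]
It is therefore $(r-j)$-truncated.

Let $n>2$, and work over a point $f_1\in\Map(B_1,Q)$. By the universal property of centralisers, the total fibres over $f_1$ are those of the cube associated with $B_2,\dots,B_n$ and the map
\[
Z(f_1)\longrightarrow Q\times_{Q'}Z(ff_1).
\]
The case $n=2$ says that this map is $(r-j)$-truncated. The lemma follows by induction.
\end{proof}

\begin{thm}\label{thm:finite}
Suppose that the mapping spaces of $\cC$ are $(m-1)$-truncated, where $m\geq1$, and that $k(d_T+1)>m$. Let $\cO$ be a family of open subsets of $X_T$, closed under intersection, such that every set of at most $k$ points lies in some member. Then
\[
L_T\simeq\colim_{O\in\cO}L(O),\qquad\RMod_{L_T}(\cE_T)\simeq\lim_{O\in\cO}\RMod_{L(O)}(\cE_T).
\]
The family $\cO$ can be chosen finite and $\Aut(T)$-invariant, with each $L(O)$ a finite tensor product of objects $A_{T'}$ for orbits $T'$ larger than $T$.
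\end{thm}

\begin{proof}
The sets $O^k$ cover the compact space $X_T^k$. By the Lebesgue number lemma, we can choose $\cB$ so fine that the union of any $k$ of its members lies in a member of $\cO$. Let $\cU_k(O)\subset\cU(O)$ consist of the unions with at most $k$ components. Fix an algebra $Q$ and put $E(O)=\Map(L(O),Q)$.

Let $U\in\cU(X_T)$, and write $U_I$ for the union of a set $I$ of its components. Apply Lemma \ref{lem:cubes} with $Q'$ terminal, $r=m-1$ and $j=d_T+1$. Since $m-1-jk\leq-2$, every face of dimension greater than $k$ of the cube $I\mapsto E(U_I)$ that contains $I=\emptyset$ is cartesian. Hence $E(U)\simeq\lim_{|I|\leq k}E(U_I)$.

Each member of $\cU_k(U)$ lies in a smallest $U_I$, and this has $|I|\leq k$. So the last limit is also the limit over $\cU_k(U)$. In other words, $E$ is right Kan extended from the unions with at most $k$ components. Together with Proposition \ref{prop:descent}, this gives $E(O)\simeq\lim_{U\in\cU_k(O)}E(U)$ for every open $O$.

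For $U\in\cU_k(X_T)$, the members of $\cO$ containing $U$ form a nonempty cofiltered poset. Therefore
\[
\lim_{O\in\cO}E(O)\simeq\lim_{O\in\cO}\ \lim_{U\in\cU_k(O)}E(U)\simeq\lim_{U\in\cU_k(X_T)}E(U)\simeq E(X_T).
\]
This proves the first equivalence, and Lemma \ref{lem:modules} gives the second. For the last assertion, use compactness to choose finitely many disjoint unions of cells such that any $k$ points lie in one of them. Then close this family under $\Aut(T)$ and under intersection.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $d\geq0$ and $k,m\geq1$ satisfy $k(d+1)\leq m$. There is an example with $d_T=d$ in which all other hypotheses of Theorem \ref{thm:finite} hold but $\colim_\cO L(O)\to L_T$ is not an equivalence.
\end{prop}

\begin{proof}
Let $G=\Z_2^{k+1}$ act on $\R^d\oplus\R^{k+1}$ by changing the signs of the last $k+1$ coordinates, and let $T=\pt$. The link is a simplex with vertices $x_0,\dots,x_k$. Let $\cO$ consist of the complements of nonempty sets of vertices. Take $\cC$ to be the $(m-1)$-truncated spaces, and let $A$ be free on one point at each of the $k+1$ orbit types of the vertices.

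Put $j=d+1$. By Lemma \ref{lem:fh}(4), $L(O)$ is the truncation of $\prod_{x_i\in O}\Fr(\pt)$, where $\Fr$ is the free $E_j$-algebra. Apply the left adjoint of the functor $\Omega^j$ from pointed $(m-1+j)$-truncated spaces. It takes our map to the $(m-1+j)$-truncation of the inclusion of the fat wedge in $(S^j)^{k+1}$. The attaching map of the top cell is essential, because the top cohomology class is a cup product. So this inclusion is not injective on $\pi_{j(k+1)-1}$. Finally $j(k+1)-1\leq m-1+j$, so the truncated map is not an equivalence.
\end{proof}

\section{Classifying categorical algebras}\label{sec:classification}

In this section $\cC=\Cat$.

\subsection{Modules over a product}
The following lemma is a form of Gray's description of quasi-functors \cite{Gra74}.

\begin{lem}\label{lem:product}
Let $\dim W=d$. An action of $B_1\times\dots\times B_n$ on a $W$-monoidal category $M$ is equivalent to actions $N_i$ of the $B_i$ together with:
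\begin{itemize}
\item for $d=0$, commutations $\chi_{ij}=\chi_{ji}^{-1}$, $i\neq j$, satisfying the Yang--Baxter equation for distinct triples;
\item for $d=1$, the condition that the $N_i$ centralise each other pairwise;
\item for $d\geq2$, nothing further.
\end{itemize}
A morphism of actions is a $W$-monoidal functor made into a morphism of each of the $n$ actions, which for $d=0$ must intertwine the $\chi_{ij}$.
\end{lem}

\begin{proof}
A monoidal functor $N\colon\prod B_i\to Z(M)$ restricts to functors $N_i$, and
\[
N(x_1,\dots,x_n)\cong N_1(x_1)\otimes\dots\otimes N_n(x_n).
\]
The isomorphisms $N_i(x)\otimes N_j(y)\cong N(x,y)\cong N_j(y)\otimes N_i(x)$ are commutations satisfying the Yang--Baxter equation.

Conversely, given such data, define $N$ by the displayed formula, and define its tensor constraint by sorting $2n$ factors with the $\chi_{ij}$. Associativity compares two ways of sorting $3n$ factors. By the Yang--Baxter equation the order of the transpositions is irrelevant. By multiplicativity, two adjacent factors from the same $B_i$ may be multiplied before or after they are moved. So the two ways agree, and the constructions are mutually inverse.

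If $d\geq1$, then $N$ is braided exactly when each $N_i$ is braided and each $\chi_{ij}$ is the braiding of $Z(M)$. Since $\chi_{ji}=\chi_{ij}^{-1}$, such $\chi_{ij}$ exist exactly when the double braidings are trivial. This is automatic for $d\geq2$.

For a morphism, the constraint at $(x_1,\dots,x_n)$ must be the composite of the constraints at the $x_i$. This composite is multiplicative exactly when the constraints intertwine the $\chi_{ij}$. For $d\geq1$ they do so because they respect half-braidings.
\end{proof}

\subsection{Stars}
Fix $t\in T$ and $K=G_t$, and let $\tau$ be a face of $T$ represented by $(t,s)$. Write $\tau^\circ\subset U_\tau$ for the images of $s\subset\St(s)$ in $X_T$. The sets $\tau^\circ$ are contractible and partition $X_T$. By \eqref{eq:star}, $U_\tau$ is a cell.

An \emph{adapted cell of type $\tau$} is the image of an open convex cone $C\subset\St(s)$ which meets $s$ and is invariant under $V^K$ and under the stabiliser of $s$. Adapted cells form a basis of $X_T$, and $U_\tau$ is the largest one of type $\tau$. If $U$ has type $\tau$, then $L_T(U)\simeq L_T(U_\tau)$ by Lemma \ref{lem:fh}(2).

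Suppose that $d_T=0$ and that $U,U'\subset O$ are disjoint. The monoidal functor $L_T(U)\times L_T(U')\to L_T(O)$ determines a commutation between its two restrictions. We denote it by $e^O_{U,U'}$.

\begin{lem}\label{lem:stars}
There are equivalences $L_T(U_\tau)\simeq A_\tau$ of $(V^T\oplus\R)$-monoidal categories, natural in $A$ and $T$. Define $N_\tau$ and $\nu_{\tau\sigma}$, for all orbits $T$, by restricting the action of $L_T$ on $A_T$ to the diagram $\tau\mapsto L_T(U_\tau)$. Then:
\begin{enumerate}
\item the inclusions of stars induce the functors $R_{\tau\sigma}$ and the compositors of \S\ref{sec:definition};
\item if $d_T=0$, $\tau<\sigma$, and $U,U'\subset U_\tau$ are disjoint adapted cells of types $\tau,\sigma$, then $e^{U_\tau}_{U,U'}=e_{\tau\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the stabiliser of $(t,s)$. The region $q^{-1}(U_\tau)=G\times_H\St(s)$ lies in $G\times_HV=\tau\times V$. By Lemma \ref{lem:fh}(2) this inclusion gives an equivalence of the underlying categories.

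To compare tensor structures, choose a unit vector $v\in s$ orthogonal to $V^K$, and put $p_v(x)=(x^K,\langle x,v\rangle)$. Let $s'\geq s$ represent a face $\sigma$. Write $\St_H(\tilde s')$ for the star of $\tilde s'$ in $\cH_H$; it is all of $V$ if $\tilde s'=V^H$. For $J=\Omega\times(a,b)$ we have inclusions
\begin{equation}\label{eq:zigzag}
\St(s')\cap p^{-1}(J)\ \supset\ \St(s')\cap p^{-1}(J)\cap p_v^{-1}(J)\ \subset\ \St_H(\tilde s')\cap p_v^{-1}(J).
\end{equation}
The middle set is cut out of $\St(s')$ by $x^K\in\Omega$, $\langle x,v\rangle>a$ and $|x^\perp|<b$. So the middle and right sets are products of $\Omega$ with nonempty convex sets, and the left set is isotopy equivalent to $\St(s')$. All three are invariant under the stabiliser of $s'$. After inducing to $G$, both inclusions therefore give equivalences on factorization homology. They are natural in $s'$ and compatible with disjoint unions of the sets $J$.

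For $s'=s$, the right side of \eqref{eq:zigzag} computes $A_\tau$ restricted to $V^T\oplus\R v$. This gives the asserted equivalence. As $s'$ varies, the right side computes the diagram of the categories $L_\tau(U_{\sigma/\tau})$ and their functors to $A_\tau$, restricted in the same way. These functors are given by acting on the unit object. They are thus the $N_{\sigma/\tau}$ followed by the forgetful functor, and the isomorphisms between them are the $\nu$ of the orbit $\tau$.

The comparison \eqref{eq:zigzag} for $L_T(U_\sigma)$ makes sense for every unit vector $v\in\overline{s'}$ orthogonal to $V^K$. Its tensor constraint is the value of $A$ on a path of two-point configurations, so it is locally constant in $v$. Hence the comparisons made with $v_\sigma$ and with $v_\tau$ differ by the segment between them. This proves (1).

The commutation in (2) is the value of $A$ on the path in which a point on the ray of $v_\tau$ and a point on the ray of $v_\sigma$ trade their distances from the origin. The second point passes the first on the side of $v_\sigma$. If $\sigma\to\tau$ is bijective, both points lie in $V^\tau$ and this is the half-turn through $v_\sigma$. Otherwise the second point stays in the face $\sigma/\tau$, and this is its half-braiding.
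\end{proof}

\subsection{Systems versus algebras}

\begin{thm}\label{thm:cat}
The construction of Lemma \ref{lem:stars} extends to an equivalence from $\Alg_\cF(\Cat)$ to the $(2,1)$-category of $V$-braided systems.
\end{thm}

\begin{proof}
We use induction on the number of orbit types, the empty case being trivial. Let $\cT$ and $\cF^-$ be as in Theorem \ref{thm:pullback}, and let $T\in\cT$. It suffices to identify $\RMod_{L_T}(\cE_T)$ with the $(2,1)$-category of data \ref{S1}--\ref{S5}, naturally in $T$ and in the algebra on $\cF^-$. The limit over $\cT$ then supplies \ref{S6}.

\emph{Step 1: reduction to cells.} Let $\cB$ be the basis of adapted cells. By Proposition \ref{prop:descent} and Lemma \ref{lem:modules}, an $L_T$-module is an object of $\cE_T$ with compatible actions of the $L(U)$, $U\in\cU(X_T)$. We describe each of these by Lemma \ref{lem:product}.

Every cell contained in $U$ lies in exactly one component of $U$. So the actions of the individual components amount to a compatible family of actions $N_U$ indexed by $U\in\cB$. For $d_T\geq2$ there is nothing more. For $d_T=1$, disjoint cells must centralise each other. For $d_T=0$, we have commutations $\chi_{U,U'}=\chi_{U',U}^{-1}$ for disjoint cells, subject to three conditions:
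\begin{itemize}
\item[(R)] they are compatible with shrinking $U$ and $U'$;
\item[(L)] if $U$ and $U'$ lie in a cell $U''\in\cB$, then $\chi_{U,U'}=N_{U''}(e^{U''}_{U,U'})$;
\item[(Y)] the Yang--Baxter equation holds for three disjoint cells.
\end{itemize}
Here (R) and (L) express compatibility with an inclusion in $\cU(X_T)$, according as two components land in different components or in the same one. Morphisms are morphisms of the families $N_U$ that intertwine the commutations.

\emph{Step 2: the actions.} Sending a cell to the star of its type is an order-preserving map from $\cB$ to the poset of stars, and the diagram $L|_\cB$ factors through it. We claim that this map is cofinal.

Fix a face $\sigma$. A cell $U$ of type $\tau$ has $U_\sigma\subset U_\tau$ exactly when $U$ meets $\sigma^\circ$. In that case $U\cap\sigma^\circ$ is contractible. Indeed, by \eqref{eq:star} the cones of the face $\sigma$ in $\St(s)$ form a single orbit of the stabiliser of $s$, so $U\cap\sigma^\circ$ is the image of one convex cone $C\cap s'$. The cells containing a given point of $\sigma^\circ$ form a cofiltered poset. By the Seifert--van Kampen theorem, the nerve of the poset of cells meeting $\sigma^\circ$ is equivalent to $\sigma^\circ$. It is thus contractible, which proves the claim.

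Consequently a compatible family $(N_U)$ is the same as a compatible family indexed by the stars. By Lemma \ref{lem:stars} this is the data \ref{S1}--\ref{S3}. This finishes the case $d_T\geq2$.

Two disjoint cells of the same type $\tau$ act through $L(U)\times L(U')\to L(U_\tau)$, so for $d_T=1$ they centralise each other automatically. Any two distinct faces are the types of some pair of disjoint cells. Hence for $d_T=1$ the remaining condition is \ref{S4}.

\emph{Step 3: from cells to faces.} Let $d_T=0$. If $U,U'$ have types $\tau,\sigma$, we regard $\chi_{U,U'}$ as a commutation between $N_\tau$ and $N_\sigma$. Suppose that $\tau\neq\sigma$. By (R), all small enough cells of these types around $x\in\tau^\circ$ and $y\in\sigma^\circ$ give the same commutation, and the same cells serve for nearby pairs. We obtain a locally constant function on the connected space $\tau^\circ\times\sigma^\circ$. So $\chi_{U,U'}$ depends only on the types, and we call it $\chi_{\tau\sigma}$. Conditions (R), (L), (Y) and Lemma \ref{lem:stars}(2) give \ref{S5}(a), (b), (c).

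The same argument applies to $e^{U_\rho}_{U,U'}$ for distinct types $\tau,\sigma\geq\rho$. It gives commutations $e^\rho_{\tau\sigma}$ which obey the restriction rule (a), with $e^\rho_{\rho\sigma}=e_{\rho\sigma}$.

\emph{Step 4: from faces to cells.} Conversely, suppose given \ref{S5}. For disjoint cells $U,U'$ of types $\tau,\sigma$, we are forced to put
\[
\chi_{U,U'}=\chi_{\tau\sigma}\ \text{ if }\tau\neq\sigma,\qquad
\chi_{U,U'}=N_\tau(e^{U_\tau}_{U,U'})\ \text{ if }\tau=\sigma.
\]
It remains to check (L), (R) and (Y).

For (L) we may take $U''=U_\rho$, with $\rho\leq\tau,\sigma$. If $\tau=\sigma$, the claim follows from $U\sqcup U'\subset U_\tau\subset U_\rho$. Otherwise we may assume $\sigma\neq\rho$. Then (b) gives $\chi_{\rho\sigma}=N_\rho(e^\rho_{\rho\sigma})$. If $\tau\neq\rho$, restrict along $\rho<\tau$ and use (a) to obtain $\chi_{\tau\sigma}=N_\rho(e^\rho_{\tau\sigma})$.

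For (R), by symmetry it suffices to shrink $U$ to a cell of type $\tau'\geq\tau$. If $\sigma\notin\{\tau,\tau'\}$, the claim is trivial or is (a). Otherwise $\sigma\geq\tau$. Then all three cells lie in $U_\tau$, and the claim follows from (L).

For (Y), the case of three distinct types is (c). If all three cells have type $\tau$, the equation is the image under $N_\tau$ of one that holds in $L(U_\tau)$ by Lemma \ref{lem:product}. Suppose that two have type $\tau$ and the third has type $\sigma\neq\tau$. The first two commute by $N_\tau(e)$, for a morphism $e$ of $A_\tau$, and each commutes with the third by $\chi_{\tau\sigma}$. By multiplicativity of $\chi_{\tau\sigma}$, the Yang--Baxter equation is then the naturality of $\chi_{\tau\sigma}$ with respect to $e$.

Finally, a morphism of the actions $N_\tau$ intertwines every commutation of the form $N_\tau(e)$. So it intertwines all $\chi_{U,U'}$ exactly when it intertwines the $\chi_{\tau\sigma}$. The commutations impose no condition on $2$-morphisms. Every step was natural in $T$ and in the algebra on $\cF^-$.
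\end{proof}

\section{Coherence results and examples}\label{sec:coherence}

\subsection{A finite presentation}
Let $\cP$ be the coloured operad in groupoids whose generating operations, generating isomorphisms and relations are the finite list of Remark \ref{rmk:finite}. Its algebras in a symmetric monoidal $(2,1)$-category are the $V$-braided systems in that category. Write $\Pi_1\GD$ for the operad of fundamental groupoids.

\begin{thm}\label{thm:presentation}
There is an equivalence of operads $\cP\simeq\Pi_1\GD$. Hence in every symmetric monoidal $(2,1)$-category, $\GD$-algebras are equivalent to $V$-braided systems.
\end{thm}

\begin{proof}
The regions used to extract the system of an algebra have presheaves $h_Y$ equivalent to those of disjoint unions of disks. So each generator is the value of the algebra on a definite operation or isotopy. The relations hold in all categorical algebras by Theorem \ref{thm:cat}. In particular they hold in the free ones, which contain the groupoids of operations of $\Pi_1\GD$. This defines a map $\cP\to\Pi_1\GD$.

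By Theorem \ref{thm:cat}, restriction along this map is an equivalence on algebras in $\Cat$. It commutes with the forgetful functors, so it identifies free algebras. Take the free algebra on objects $x_1,\dots,x_n$ of colours $T_1,\dots,T_n$. The part of colour $T$ in which each $x_i$ occurs exactly once is the groupoid of operations $(T_1,\dots,T_n)\to T$. Thus the map is an equivalence on all groupoids of operations. An algebra in a $(2,1)$-category factors uniquely through $\Pi_1\GD$, which gives the last statement.
\end{proof}

\begin{cor}\label{cor:coherence}
Two parallel natural isomorphisms built from the structure isomorphisms agree in every $V$-braided system if and only if their underlying paths in the configuration space $F_S(T\times V)$ are homotopic relative to their endpoints.
\end{cor}

\begin{proof}
They agree in every system exactly when they agree in $\cP$.
\end{proof}

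\subsection{Examples}\label{sec:examples}
Here $\cF$ consists of the orbits that occur in $V$. We denote braidings by $c$ and suppress associativity constraints.

Let $A$ be braided, let $\Psi$ be a braided autoequivalence with tensor constraint $\Psi_2$, and let $M$ be a right $A$-module category. A \emph{$\Psi$-twisted cylinder braiding} is a natural isomorphism $\kappa_{m,x}\colon m\otimes x\to m\otimes\Psi x$ such that
\begin{align}
\kappa_{m,x\otimes y}&=(1\otimes\Psi_2)\circ\kappa_{m\otimes\Psi x,y}\circ(\kappa_{m,x}\otimes1),\label{eq:k1}\\
\kappa_{m\otimes x,y}&=(1\otimes c_{\Psi y,x})\circ(\kappa_{m,y}\otimes1)\circ(1\otimes c_{x,y}).\label{eq:k2}
\end{align}

\begin{cor}\label{cor:free}
Suppose that $G\neq1$ acts freely on the unit sphere of $V$, and let $n=\dim V\geq1$. A categorical $\GD$-algebra is a category $A$ and a pointed right $A$-module category $M$, with the following structure.
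\begin{enumerate}
\item If $n=1$, then $A$ is monoidal with an anti-involution.
\item If $n=2$, so that $G=\Z_\ell$, then $A$ is braided. It has a braided autoequivalence $\Psi$ and a monoidal isomorphism $\theta\colon\Psi^\ell\cong(\id,c^{-2})$ with $\Psi\theta=\theta\Psi$. The module $M$ has a $\Psi$-twisted cylinder braiding.
\item If $n\geq3$, then $A$ is symmetric with a $G$-action. The module $M$ has $g$-twisted cylinder braidings $\kappa^g$, for $g\in G$, such that $\kappa^{gh}_{m,x}=\kappa^g_{m,hx}\circ\kappa^h_{m,x}$ under the identification $g(hx)\cong(gh)x$.
\end{enumerate}
\end{cor}

\begin{proof}
The free orbit has no faces. It contributes a $V$-monoidal category with a $G$-action covering the action on $V$. For $n=2$, let $\Psi$ be the action of the rotation through $-2\pi/\ell$, made monoidal by turning the direction of the tensor product through the same angle. After $\ell$ steps this direction has made a full turn. So the action amounts to $(\Psi,\theta)$, with the usual condition $\Psi\theta=\theta\Psi$ for a cyclic group. For $n=1$ the orbit $\pt$ has a single face, which gives (1).

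Let $n\geq2$, and let $X$ be the link of $\pt$. All the functors $R_{\tau\sigma}$ are equivalences, so \ref{S2} and \ref{S3} form a local system of actions on $X$. This is one action together with its monodromy along $\pi_1X$. The group $\pi_1X$ is $\Z$ for $n=2$ and $G$ for $n\geq3$. The monodromy gives $\kappa$, respectively the $\kappa^g$ with their composition rule. Equation \eqref{eq:k1} says that they are monoidal.

By (R) and (L) in the proof of Theorem \ref{thm:cat}, the commutations form a locally constant family on the connected space $F_2(X)$, given by the braiding near the diagonal. So they are unique if they exist. For $n=2$ the space $F_2(X)$ is an open annulus, and existence means that the values prescribed at its two ends agree. This is \eqref{eq:k2}. For $n\geq3$ the group $\pi_1F_2(X)$ is generated by loops near the diagonal and loops that move only the second point. Invariance under the latter is again \eqref{eq:k2}. Condition (Y) is automatic, since any three points can be moved into one cell.
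\end{proof}

For $G=\Z_2$, give $\Psi$ the anti-monoidal constraint $\Psi_2\circ c$. Then $\theta$ makes it an anti-involution. Equation \eqref{eq:k2} is Weelinck's axiom BP1, and substituting it into \eqref{eq:k1} gives BP2. Thus Corollary \ref{cor:free} contains the three cases of \cite[Theorem 1.3]{Wee18}.

\begin{ex}
Let $\Z_2$ act on $V=\R^a\oplus\mathrm{sign}^b$, with $a,b\geq1$. An algebra consists of a $V$-monoidal category $A$ with an involution $\Phi$ covering the action on $V$, an $\R^a$-monoidal category $B$, and an action $N\colon A\to Z(B)$, with the following further data from the link $\R\mathrm{P}^{b-1}$. For $b=1$ there is none. For $b=2$ there is a monoidal isomorphism $\kappa\colon N\cong N\Phi$. For $b\geq3$ there is such a $\kappa$ with $(\kappa\Phi)\circ\kappa=\id$, under the identification $\Phi^2\cong\id$. Condition \ref{S4} is automatic, because either there is only one face or $A$ is symmetric.
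\end{ex}

\begin{ex}
Let $G$ be the dihedral group of order $2\ell$, $\ell\geq2$, acting on the plane, and let $\cH$ consist of the mirrors. The free orbit gives a braided category $A$ with a $G$-action covering the action on the plane. The two walls of a chamber give monoidal categories $B_1,B_2$ and braided functors
\[
A\to Z(B_1),\qquad A^{\mathrm{rev}}\to Z(B_2),
\]
where $A^{\mathrm{rev}}$ has the inverse braiding. For even $\ell$, \ref{S6} gives each $B_i$ a compatible anti-involution. For odd $\ell$, it identifies $B_2$ with $B_1^{\otimes\text{-op}}$, compatibly with these functors.

The origin has three faces: the two walls and the chamber. It contributes a pointed category $M$ with actions of $B_1$ and $B_2$, a commutation $\chi$ between them, and a monoidal isomorphism between the two induced actions of $A$. Conditions \ref{S5}(a) and (b) say that the restriction of $\chi$ to $A$ in either variable is the half-braiding of $A$ with the other $B_i$. The Yang--Baxter equation then follows from naturality of $\chi$. This is the kind of bimodule over central functors considered in \cite{BJS21}.
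\end{ex}

\end{document}
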